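\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Symplectic forms on solvmanifolds by averaging]{An averaging proof that cohomologically symplectic solvmanifolds are symplectic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kasuya proved that cohomologically symplectic solvmanifolds are symplectic, and that the same holds for Baues's standard $\Gamma$-manifolds. His proof rests on a cohomology comparison theorem and a smooth rigidity theorem. We give a short direct proof that uses neither. We average forms against bump functions on the solvable group and apply Lie's theorem and the Fredholm alternative.
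\end{abstract}
\maketitle

\section{Introduction}

A \emph{solvmanifold} is a compact homogeneous space of a connected solvable Lie group. The stabilizers need not be discrete. To each torsion-free virtually polycyclic group $\Gamma$, Baues \cite{B} attaches a compact aspherical manifold $M_\Gamma=\Gamma\backslash H/T$, the \emph{standard $\Gamma$-manifold}. Here $H=U\rtimes T$ is the real algebraic hull of $\Gamma$; see Section \ref{s:standard}. We reprove the following theorem.

\begin{theorem}[Kasuya \cite{K1}]\label{t:main}
Let $M$ be a solvmanifold or a standard $\Gamma$-manifold, of dimension $2n>0$. Every class $c\in H^2(M,\R)$ with $c^n\neq0$ contains a symplectic form.
\end{theorem}

\subsection*{Previous proofs}
For quotients of nilpotent and completely solvable groups by lattices, the theorem follows from the theorems of Nomizu \cite{N} and Hattori \cite{Ha}, which say that invariant forms compute the cohomology. Mostow \cite{M2} extended these under a Zariski density condition. They fail for general solvmanifolds.

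Kasuya deduces the general case in a few lines from two main theorems of \cite{B}:
\begin{itemize}
\item[(A)] the $H$-invariant forms on $H/T$ compute $H^*(M_\Gamma,\R)$;
\item[(B)] every solvmanifold is diffeomorphic to some $M_\Gamma$.
\end{itemize}
All the difficulty lies in these two results. Kasuya \cite{K3} later gave another proof of (A). It compares the Hochschild--Serre spectral sequences of discrete and algebraic groups, by induction on the rank, and then applies Hochschild's theorem on rational cohomology. For quotients by lattices there are other finite-dimensional models of the cohomology \cite{CF,K2}, which rest on the structure theory of lattices in solvable groups. I know of no earlier proof of Theorem \ref{t:main} that avoids a comparison theorem of this kind.

\subsection*{What is new}
The contribution of this paper is a direct proof of the following statement.

\begin{theorem}\label{t:eq}
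Let a connected solvable Lie group $G$ act smoothly and transitively on a compact manifold $M$ of dimension $2n>0$. Let $\Phi$ be a finite group of diffeomorphisms of $M$ that normalizes the image of $G$ in $\operatorname{Diff}(M)$. Then every $\Phi$-invariant class $c\in H^2(M,\R)$ with $c^n\ne0$ contains a $\Phi$-invariant symplectic form $\omega$ such that $\omega^n$ is $G$-invariant.
\end{theorem}

The proof has two steps. First, averaging gives a representative of $c$ whose translates span a finite-dimensional space (Section \ref{s:avg}). Second, in that space we find a representative $\omega$ with $\omega^n$ invariant, hence nowhere zero (Section \ref{s:lin}).

Taking $\Phi=1$ gives Theorem \ref{t:main} for all solvmanifolds. This case needs no algebraic hull, no lattice theory and no information about the fundamental group. The finite group is there for $M_\Gamma$, which by its construction is a finite quotient of a solvmanifold. We prove that fact too (Section \ref{s:standard}).

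We do not use (A), (B), the theorems of \cite{N,Ha,M2}, the Mostow fibration or spectral sequences. Besides de Rham's theorem and elementary facts about Lie groups and algebraic groups, we use three textbook results.
\begin{itemize}
\item \emph{Lie's theorem.} A finite-dimensional complex representation of a connected solvable Lie group is triangular in some basis.
\item \emph{The Fredholm alternative.} If $P$ is a compact operator on a Banach space and $1-P$ is injective, then $1-P$ is surjective.
\item \emph{The Levi decomposition} (\cite{M1}, \cite[Ch.~VIII]{Ho}). A real algebraic group $A\subset\GL_m(\R)$ is a semidirect product $A_u\rtimes S$, where $A_u$ consists of unipotent matrices and $S$ acts completely reducibly on $\R^m$. One may choose $S$ to contain any given finite subgroup of $A$.
\end{itemize}
The last result is the decomposition already used to define $M_\Gamma$. For solvmanifolds it is not needed (Remark \ref{r:jordan}).

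Averaging forms within a cohomology class is the classical method of \'E.~Cartan and Chevalley--Eilenberg \cite{CE} for compact groups. Compactness of convolution on a compact homogeneous space and the maximum principle for averages are also classical. The last step, that a nonzero invariant top form vanishes nowhere, is as in \cite{K1}. The new device is to use a different average for each diagonal character in Lie's theorem.

\section{Averaging}\label{s:avg}

In this section a connected solvable Lie group $G$ acts transitively on a compact manifold $M$. It acts on complex-valued functions and forms by $g\alpha=(g^{-1})^*\alpha$. A \emph{bump measure} is a probability measure $d\mu=p(g)\,dg$ on $G$, where $dg$ is left Haar measure and $p$ is smooth with compact support. We give $C(M)$ the supremum norm.

For a smooth character $\chi\colon G\to\C^*$ put
\[
E_\chi=\{f\in C(M):\ \chi(g)\,gf=f\text{ for all }g\in G\}.
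\]
By transitivity, $E_\chi$ consists of smooth functions and has dimension at most one.

\begin{lemma}\label{l:scalar}
Let $R=E_{\chi_1}+\dots+E_{\chi_r}$, and let $\chi$ be one of the characters $\chi_j$. There is a bump measure $\mu$ such that the operator
\[
P_\chi f=\int_G\chi(g)\,gf\,d\mu(g)
\]
on $C(M)$ has the following property: if $f-P_\chi f\in R$, then $f\in R$.
\end{lemma}

\begin{proof}
If $|\chi|\not\equiv1$, choose $\mu$ supported in the nonempty open set $\{|\chi|<1\}$. Then $\|P_\chi\|<1$, so $P_\chi$ fixes only $0$.

If $|\chi|\equiv1$, choose $\mu$ with $p>0$ on an open neighbourhood $O$ of the identity. Then $\|P_\chi\|\le1$. Suppose that $P_\chi f=f$, and let $x$ be a maximum point of $|f|$. The number $f(x)$ is an average of the numbers $\chi(g)f(g^{-1}x)$, which have modulus at most $|f(x)|$. Hence
\[
\chi(g)f(g^{-1}x)=f(x)\qquad(g\in O).
\]
In particular $g^{-1}x$ is again a maximum point, so we can iterate. Every element of $G$ is a product of elements of $O$, and $G$ is transitive. So the identity holds for all $g\in G$ and $x\in M$, that is, $f\in E_\chi$.

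In both cases $\|P_\chi\|\le 1$ and all fixed vectors of $P_\chi$ lie in $R$. Now let $h=f-P_\chi f\in R$. Since $R$ is spanned by eigenvectors of $P_\chi$, we may subtract an element of $R$ from $f$ to arrange that $P_\chi h=h$. Then $mh=f-P_\chi^mf$ stays bounded as $m\to\infty$. So $h=0$, and $f\in R$.
\end{proof}

\begin{proposition}\label{p:finite}
For each $k$, there is a finite-dimensional $G$-invariant space of smooth closed $k$-forms that maps onto $H^k(M,\C)$.
\end{proposition}

\begin{proof}
Let $Z$ be the Banach space of closed complex $k$-forms of class $C^1$. The group $G$ acts continuously on $Z$. Being connected, it preserves the periods, that is, the cohomology class, of each form.

\emph{A filtration.} The Lie algebra $\g$ acts by vector fields that span every tangent space of $M$. Evaluating forms on these fields embeds $Z$ in the space of continuous functions $M\to\bigwedge^k\g_\C^*$. In these terms
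\[
(g\alpha)(x)=\rho(g)\,\alpha(g^{-1}x),\qquad \rho=\textstyle\bigwedge^k\Ad^*.
\]
By Lie's theorem, $\rho$ is lower triangular in some basis, with diagonal characters $\chi_1,\dots,\chi_r$. Let $\alpha_1,\dots,\alpha_r\in C(M)$ be the coordinates of $\alpha$ in this basis. Put $R=E_{\chi_1}+\dots+E_{\chi_r}$ and
\[
Z_j=\{\alpha\in Z:\ \alpha_1,\dots,\alpha_j\in R\}.
\]
Then $Z=Z_0\supset\dots\supset Z_r$ are closed $G$-invariant subspaces, and
\begin{equation}\label{e:diag}
(g\alpha)_j\equiv\chi_j(g)\,g(\alpha_j)\pmod R\qquad(\alpha\in Z_{j-1}).
\end{equation}
The space $Z_r$ is finite-dimensional and consists of smooth forms. So it suffices to show that every form in $Z_{j-1}$ is cohomologous to a form in $Z_j$.

\emph{One step down.} Take $\mu$ from Lemma \ref{l:scalar} for $\chi=\chi_j$, and put
\[
P\alpha=\int_G g\alpha\,d\mu(g)\qquad(\alpha\in Z).
\]
This operator preserves each $Z_i$ and each cohomology class. It is also compact. Indeed, fix $x\in M$. In the formula
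\[
(hP\alpha)_x=\int_G p(h^{-1}g)\,(g\alpha)_x\,dg\qquad(h\in G),
\]
all derivatives with respect to $h$ fall on $p$. Since $h\mapsto h^{-1}x$ is a submersion onto the compact manifold $M$, we get $\|P\alpha\|_{C^2}\le C\|\alpha\|_{C^0}$, and the Arzel\`a--Ascoli theorem applies.

By \eqref{e:diag}, $(\alpha-P\alpha)_j\equiv\alpha_j-P_\chi\alpha_j \pmod R$ for $\alpha\in Z_{j-1}$. So Lemma \ref{l:scalar} shows that $1-P$ is injective on the Banach space $Z_{j-1}/Z_j$. By the Fredholm alternative it is surjective there. Thus
\[
Z_{j-1}=Z_j+(1-P)Z_{j-1},
\]
and the forms in the last summand have class zero.
\end{proof}

\section{Proof of Theorem \ref{t:eq}}\label{s:lin}

Apply Proposition \ref{p:finite} with $k=2$ and take real parts. This gives a smooth real form $\omega_0$ in the class $c$ whose $G$-translates span a finite-dimensional space. Let $L=\Phi G\subset\operatorname{Diff}(M)$. Since $\Phi$ is finite, the real span $F$ of $L\omega_0$ is finite-dimensional too. Since $L$ fixes $c$, the equation $[\alpha]=\ell(\alpha)c$ defines an $L$-invariant linear form $\ell$ on $F$, with $\ell(\omega_0)=1$.

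Let $W$ be the span of the top-degree forms $\alpha^n$, $\alpha\in F$. It is finite-dimensional and $L$-invariant. Diffeomorphisms preserve the norm $\nu\mapsto\int_M|\nu|$ on top-degree forms. So the image of $L$ in $\GL(W)$ has compact closure, and therefore preserves an inner product on $W$.

Thus $L$ acts on $F\oplus W$ through the real algebraic group
\[
A=\{(a,b)\in\GL(F)\times \mathrm O(W):\ \ell(a\alpha)=\ell(\alpha),\ (a\alpha)^n=b(\alpha^n)\ \text{ for all }\alpha\in F\}.
\]
Take a Levi decomposition $A=A_u\rtimes S$ with the image of $\Phi$ contained in $S$. By complete reducibility, $\ker\ell$ has an $S$-invariant complementary line in $F$. The point $\omega$ of this line with $\ell(\omega)=1$ is fixed by $S$. So $\omega$ is a $\Phi$-invariant closed form in the class $c$.

The form $\omega^n\in W$ is fixed by $S$. It is also fixed by $A_u$, because a unipotent orthogonal matrix is the identity. Hence $\omega^n$ is $G$-invariant. It is nonzero because $c^n\neq0$, so by transitivity it vanishes nowhere. Therefore $\omega$ is symplectic. \qed

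\begin{remark}\label{r:jordan}
When $\Phi=1$, the Jordan form of one matrix can replace the Levi decomposition. The representation $W\otimes\C$ is unitary, so by Lie's theorem it is a sum of characters of $G$. Choose $g\in G$ outside the kernels of the nontrivial ones; these are finitely many subgroups of lower dimension. Let $\omega$ be the component of $\omega_0$ in the generalized $1$-eigenspace of $g$ on $F$. Then $\omega-\omega_0\in(g-1)F\subset\ker\ell$. Also $\omega^n$ lies in the generalized $1$-eigenspace of $g$ on $W$, which consists of $G$-invariant forms.
\end{remark}

\section{Standard $\Gamma$-manifolds}\label{s:standard}

We recall the definition of $M_\Gamma$ from \cite{B,K1}. The group $\Gamma$ is Zariski dense in its real algebraic hull $H=U\rtimes T$. Here $U$ is the unipotent radical, $T$ is reductive, and $\dim U=\rank\Gamma$, where the rank is the Hirsch length. The compact manifold $M_\Gamma$ is the quotient of $U=H/T$ by the free, properly discontinuous action of $\Gamma$. We use nothing else about $M_\Gamma$.

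The next lemma is not new. It is the syndetic hull construction \cite{FG,GS}, in the form that Baues uses to construct $M_\Gamma$ \cite[\S\S2--3]{B}, so it also underlies Kasuya's proof. We include a proof for completeness.

\begin{lemma}\label{l:cover}
There is a closed connected solvable subgroup $G\subset H$, normalized by $\Gamma$, such that $G$ acts simply transitively on $H/T$ and $\Gamma\cap G$ has finite index in $\Gamma$.
\end{lemma}

\begin{proof}
Let $H^\circ=U\rtimes T^\circ$ be the identity component of the Lie group $H$. Choose a polycyclic normal subgroup $\Gamma_0$ of finite index in $\Gamma$ with $\Gamma_0\subset H^\circ$. Its Zariski closure contains $H^\circ$, so $H^\circ$ is solvable. Let $N$ be the Zariski closure of $[\Gamma_0,\Gamma_0]$ in $H$. It is unipotent by Lie's theorem and normal by density, so it is a connected subgroup of $U$. Again by density, $Q=H^\circ/N$ is abelian. Thus $Q=V\times T^\circ$, where $V=U/N$ is a vector space. We write $Q$ additively.

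Let $\Lambda$ be the image of $\Gamma_0$ in $Q$. Its projection to $V$ spans $V$, because $\Gamma_0$ acts cocompactly on $U$ and hence, by translations, on $V$. Moreover $\dim N\le\rank[\Gamma_0,\Gamma_0]$. Indeed, along a polycyclic series inside a unipotent group, an infinite cyclic factor raises the dimension of the Zariski closure by at most one, and a finite factor does not raise it. Therefore
\[
\rank\Lambda\le\rank\Gamma-\dim N=\dim V.
\]

The finite group $\Psi=\Gamma/\Gamma_0$ acts on $Q$ by conjugation and preserves $\Lambda$. Choose $m\geq1$ with $m\Lambda$ free abelian, and a homomorphism $\lambda_0\colon m\Lambda\to\Lie Q$ with $\exp\lambda_0(x)=x$. Then $\lambda=\sum_{\psi\in\Psi}\psi\lambda_0\psi^{-1}$ is $\Psi$-equivariant, and $\exp\lambda(x)=|\Psi|x$. The real span $E$ of the image of $\lambda$ is $\Psi$-invariant, has dimension at most $\dim V$, and projects onto $V$. Hence $\exp E$ is the graph of a smooth homomorphism $\tau\colon V\to T^\circ$. This graph is $\Psi$-invariant and contains $m|\Psi|\Lambda$. Its preimage in $H^\circ$ is
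\[
G=\{u\,\tau(uN):u\in U\},
\]
which has all the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
For a solvmanifold, apply Theorem \ref{t:eq} with $\Phi=1$.

For $M_\Gamma$, take $G$ from Lemma \ref{l:cover}, put $\Delta=\Gamma\cap G$, and identify $H/T$ with $G$. Then $M'=\Delta\backslash G$ is a finite cover of $M_\Gamma$ with deck group $\Phi=\Gamma/\Delta$, and $G$ acts transitively on $M'$ by right translations.

Write $\gamma\in\Gamma$ as $gt$ with $g\in G$ and $t\in T$. Then $t$ normalizes $G$, and $\gamma$ acts on $G$ by $x\mapsto g\,txt^{-1}$. This map conjugates right translation by $y$ to right translation by $tyt^{-1}$. So $\Phi$ normalizes the image of $G$ in $\operatorname{Diff}(M')$.

The pullback of $c$ to $M'$ is $\Phi$-invariant. Its $n$th power is nonzero, since pullback by a finite cover is injective on real cohomology. By Theorem \ref{t:eq} it contains a $\Phi$-invariant symplectic form. This form descends to a symplectic form on $M_\Gamma$, whose class is $c$ by the same injectivity.
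\end{proof}

\begin{thebibliography}{99}

\bibitem{B} O. Baues, \emph{Infra-solvmanifolds and rigidity of subgroups in solvable linear algebraic groups}, Topology \textbf{43} (2004), 903--924; arXiv:math/0401259.

\bibitem{CE} C. Chevalley and S. Eilenberg, \emph{Cohomology theory of Lie groups and Lie algebras}, Trans. Amer. Math. Soc. \textbf{63} (1948), 85--124.

\bibitem{CF} S. Console and A. Fino, \emph{On the de Rham cohomology of solvmanifolds}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{10} (2011), 801--818.

\bibitem{FG} D. Fried and W. Goldman, \emph{Three-dimensional affine crystallographic groups}, Adv. Math. \textbf{47} (1983), 1--49.

\bibitem{GS} F. Grunewald and D. Segal, \emph{On affine crystallographic groups}, J. Differential Geom. \textbf{40} (1994), 563--594.

\bibitem{Ha} A. Hattori, \emph{Spectral sequence in the de Rham cohomology of fibre bundles}, J. Fac. Sci. Univ. Tokyo Sect. I \textbf{8} (1960), 289--331.

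\bibitem{Ho} G. Hochschild, \emph{Basic Theory of Algebraic Groups and Lie Algebras}, Graduate Texts in Mathematics 75, Springer, 1981.

\bibitem{K1} H. Kasuya, \emph{Cohomologically symplectic solvmanifolds are symplectic}, arXiv:1005.1157.

\bibitem{K2} H. Kasuya, \emph{Minimal models, formality and hard Lefschetz properties of solvmanifolds with local systems}, arXiv:1009.1940.

\bibitem{K3} H. Kasuya, \emph{Central theorems for cohomologies of certain solvable groups}, arXiv:1311.1310.

\bibitem{M1} G. D. Mostow, \emph{Fully reducible subgroups of algebraic groups}, Amer. J. Math. \textbf{78} (1956), 200--221.

\bibitem{M2} G. D. Mostow, \emph{Cohomology of topological groups and solvmanifolds}, Ann. of Math. (2) \textbf{73} (1961), 20--48.

\bibitem{N} K. Nomizu, \emph{On the cohomology of compact homogeneous spaces of nilpotent Lie groups}, Ann. of Math. (2) \textbf{59} (1954), 531--538.

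\end{thebibliography}
\end{document}
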